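# Borel singularities of the heat kernel on generalized H-type groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tang proved that on isotropic Heisenberg groups the Borel singularities of the small-time heat kernel expansion are the action differences of complex geodesics. We prove this for every generalized H-type group, with arbitrary frequencies and centre of any dimension, at every endpoint outside the cut locus. In this generality the singularities can be dense on the real axis. On H-type groups we also find the nearest singularity at every such endpoint. This gives the large-order asymptotics on isotropic Heisenberg groups and answers a question of Tang.

## 1. Introduction

### Setting

Let $V=V_1\oplus\dots\oplus V_\ell$ be an orthogonal sum with $\dim V_j=2n_j$, and put $n=\sum n_j$. Let $\lambda\mapsto J_\lambda$ be a linear map from $\mathbb R^m$ to the skew-symmetric operators preserving each $V_j$. Assume $J_\lambda^2=-b_j^2|\lambda|^2$ on $V_j$, with distinct $b_j>0$. The fields
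$$X_i=\partial_{x_i}+\sum_k(J_{e_k}x)_i\,\partial_{Y_k}$$
make $V\times\mathbb R^m$ a *generalized H-type group* [BR]. The class contains all non-isotropic Heisenberg groups ($m=1$) and all H-type groups ($\ell=1$). The Euclidean factor allowed in [BR] only shifts all actions by a constant, so all corank-one Carnot groups are covered as well.

Fix an endpoint $(x,Y)$ with $x\ne0$, and let $x_j\in V_j$ be the components of $x$. Put $y=|Y|$, $a_j=|x_j|^2/2$, $a=\sum a_j$, and
$$\varphi(q)=\sum_j a_jb_jq\cot b_jq,\qquad F(q)=yq+\varphi(q),\qquad W(q)=\prod_j\Big(\frac{b_jq}{\sin b_jq}\Big)^{n_j}.$$
The heat kernel of $\frac12\sum X_i^2$ is [G, C]
$$p_t=(2\pi t)^{-n-m}\int_{\mathbb R^m}e^{-(Y\cdot\lambda+\varphi(q))/t}\,W(q)\,d\tau,\qquad \lambda=-i\tau,\quad q^2=\lambda\cdot\lambda. \tag{1}$$

Call the endpoint *regular* if $F'$ has a zero $q_0\in[0,\pi/\max b_j)$. These are the points outside the cut locus [BR]. With $A=F(q_0)$ one has (see §2)
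$$p_t\sim(2\pi t)^{-n-m}t^{m/2}e^{-A/t}S(t),\qquad S(t)=\sum_{k\ge0} s_kt^k. \tag{2}$$
Put $\widehat S(\xi)=\sum s_k\xi^k/k!$.

A *singular value* of a germ is the endpoint of a path such that the germ continues along every proper initial subpath, but not along the whole path. Let $\Sigma$ be the set of actions of complex normal geodesics from the identity to $(x,Y)$. Let $P\subset\mathbb R$ be the set of poles of $W$ that are not poles of $F$. It is empty if all $x_j\neq0$.

### Previous results

Kontsevich conjectured that the singular values of $\widehat S$ are the complex action differences. Li, Li and Tang [LLT] prove a local Gevrey estimate and a conditional Riemannian version of the conjecture, and work out the hyperbolic plane.

The best sub-Riemannian result I know is Tang's [T, Theorem A]. It is the case $\ell=m=1$ of Theorem 1 below. The nearest singularity is identified in [T, Theorem C] only near the vertical axis, and general endpoints are left as Question (2) of that paper. For non-isotropic and H-type groups, small-time asymptotics are known [LZ, BC], but I know of no result on their Borel singularities.

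### New results

**Theorem 1.** *At every regular endpoint of every generalized H-type group, the following hold.*

*(a) $\widehat S$ converges near $0$. For each $R>A$ there is a finite set $\Sigma_R\subset\Sigma$ such that $B(X):=\widehat S(X-A)$ continues along every path in $\{|X|<R\}\setminus\Sigma_R$ starting near $A$.*

*(b) The set of nonzero singular values of $\widehat S$ is exactly $(\Sigma-A)\setminus\{0\}$.*

*(c) If $P=\emptyset$, then $\Sigma$ is locally finite, and the singularities met along either side of the positive axis are exactly $(\Sigma-A)\cap(0,\infty)$. Each such point $\omega$ comes from one critical point of $F$, which is Morse or cubic. There $\widehat S$ is asymptotic to a nonzero multiple of $\log(\omega-\xi)$ or of $(\omega-\xi)^{-1/6}$, respectively.*

**Theorem 2.** *Take the five-dimensional Heisenberg group with $b_1=1$ and $b_2\in(0,1)$ irrational, and let $x_1\ne0=x_2$. For every $y$, the singular values of $\widehat S$ have a finite accumulation point. For a dense $G_\delta$ set of $y>0$, their closure contains $\mathbb R$.*

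Thus resurgence with a locally finite singular set [T, Definition 3.1] can fail, although endless continuability (see [KS]) holds by Theorem 1(a).

Now let $\ell=1$, and rescale so that $b_1=1$. Every endpoint with $x\neq0$ is then regular. Put $C=y/a$, and let $\theta=4.4934\ldots$ be the first positive root of $\tan\theta=\theta$. Define $z_1$ as follows:

- if $C\ge\theta$, it is the smallest critical point of $F$ in $(\pi,2\pi)$;
- if $C<\theta$, it is the critical point of least real part in the open first quadrant.

Put $\omega=F(z_1)-A$.

**Theorem 3.** *On every H-type group and for every $C\ge0$, the series $\widehat S$ has radius of convergence $|\omega|$. Its singular points on the circle of convergence are exactly $\omega$ and $\bar\omega$.*

*If $m=1$ and $C\ne\theta$, then*
$$s_k=\frac{\Gamma(k)}{\sqrt\pi}\Big(\epsilon_C\operatorname{Re}(\chi\omega^{-k})+O(|\omega|^{-k}/k)\Big),\qquad \chi=-\frac{\sqrt2\,W(z_1)}{\sqrt{F''(z_1)}}.$$
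*Here $\epsilon_0=2$, $\epsilon_C=1$ for $C>0$, and the square root is fixed by (14).*

*If $m=1$ and $C=\theta$, then, with $\gamma=a\theta/(3\sin^2\theta)$,*
$$s_k=-\frac{W(\theta)\,\Gamma(k+\frac16)\,\omega^{-k-1/6}}{\sqrt3\,\Gamma(\frac23)\,\gamma^{1/3}}\big(1+O(k^{-1/3})\big).$$

Regularity cannot be dropped from Theorem 1. On the vertical axis of $H^1$ one has $p_t=(8t^2)^{-1}\operatorname{sech}^2(\pi y/2t)$, so the leading series terminates while $\Sigma$ is infinite.

### Method

The proof in [T] uses trigonometric identities to show that critical values are distinct and that degeneracies are real and cubic. These identities are unavailable with several frequencies. Moreover, for even $m$ the reduction of (1) to one variable involves non-elementary Bessel functions.

We write $B$ as a hyperelliptic period and exclude cancellation by a parity argument, which needs no classification of critical points. Inverse branches and Abel transforms are used as in [T]. The analysis of pinched cycles [Ph] and the description of hyperelliptic cycles modulo 2 by branch points are classical.

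## 2. The phase

Partial fractions give
$$\frac{F(q)}q=y+\frac aq+\sum_p\frac{r_p}{q-p},\qquad \varphi(q)=a+\sum_{p>0}2r_p\Big(1-\frac{p^2}{p^2-q^2}\Big). \tag{3}$$
Here $p$ runs symmetrically over the poles of $F$, and $r_p\ge r_*>0$. Hence $F''<0$ between the two poles nearest to $0$. So $q_0$ is unique and nondegenerate. If $y>0$, then $q_0>0$ and $A>a$.

Write $Y=ye$ with $|e|=1$, and shift the contour in (1) to $\lambda=q_0e-i\tau$. No pole is crossed, and $W$ decays exponentially. On the new contour
$$\operatorname{Re}\,(p^2-q^2)^{-1}\le(p^2-q_0^2+|\tau|^2)^{-1}.$$
By (3), the real part of the phase is therefore at least $A+c\min(|\tau|^2,1)$ with $c>0$. Laplace's method gives (2), with real $s_k$.

Put $Z=\{F'=0\}\cup P$.

**Lemma 1.** $\Sigma=F(Z)$.

*Proof.* Let $\lambda\in\mathbb C^m$ be the conserved vertical momentum, $q^2=\lambda\cdot\lambda$, and let $v$ be the initial velocity. Hamilton's equations give $\dot x=e^{2sJ_\lambda}v$ and $\dot Y_k=J_{e_k}x\cdot\dot x$. With $E_j=\frac12v_j\cdot v_j$, the action is $\sum E_j$, and the endpoint is
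$$x_j=\frac{\sin b_jq}{b_jq}e^{J_\lambda}v_j,\qquad Y=\lambda\sum_jE_j\frac{b_jq-\sin b_jq\cos b_jq}{b_jq^3}.$$

Call $j$ resonant if $b_jq\in\pi\mathbb Z\setminus\{0\}$. A resonant block requires $x_j=0$, and its $E_j\in\mathbb C$ is arbitrary. In a nonresonant block $v_j$ is determined, and $E_j=a_j(b_jq/\sin b_jq)^2$. If $E$ is the sum of the resonant $E_j$, then
$$Y=\lambda\big(E/q^2-\varphi'(q)/q\big),\qquad\text{action}=\varphi(q)-q\varphi'(q)+E.$$

If $Y\ne0$, then $\lambda=qe$ for one choice of the sign of $q$, and $q\neq0$. If $Y=0$, then either $\lambda=0$, or the bracket vanishes and $q\neq0$, because $\varphi''(0)\ne0$. In each case the endpoint equation becomes $E=qF'(q)$, and the action is $F(q)$. With no resonant block the condition is $F'(q)=0$. With one, $q\in P$ and the equation can always be solved. ∎

**Lemma 2.** *Let $R>0$.*

*(i) There are arbitrarily large $T$ such that $|F|>R$ on the boundary of the square $Q_T=\{|\operatorname{Re}q|,|\operatorname{Im}q|<T\}$.*

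*(ii) $|F'(q)|\to\infty$ as $q\to\infty$ with $|F(q)|\le R$.*

*Proof.* Put $g=F/q$. All the numbers $\operatorname{Im}\cot b_jq$ have the same sign, and $|\operatorname{Im}\cot b_jq|\ge\tanh(b_j|\operatorname{Im}q|)$.

For (i), choose $j$ with $a_j>0$ and $T\in(\pi/b_j)\mathbb N$. On the vertical sides, $|\operatorname{Im}\cot b_jq|\ge1$ except at the poles $\pm T$. So $|F|\ge cT$ on the whole boundary, with $c>0$ independent of $T$.

In (ii), $g(q)\to0$, and hence $\operatorname{Im}q\to0$. Include $p=0$, $r_0=a$ in (3). Then $|\operatorname{Im}g|=|\operatorname{Im}q|\sum r_p|q-p|^{-2}$. So $|\operatorname{Im}q|/|q-p|\to0$ uniformly in $p$. Eventually
$$-\operatorname{Re}g'(q)\ge\tfrac12\sum r_p|q-p|^{-2}\ge c>0,$$
since the poles have bounded gaps. Now use $F'=g+qg'$. ∎

Thus only finitely many critical points have values in a given disc. Roots of $F=X$ cannot escape while $X$ stays bounded. They therefore continue along all paths avoiding the critical values, and have limits at critical endpoints. The monodromy is transitive, because the plane minus a countable set is path connected.

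The next lemma uses the standard argument for Nevanlinna functions with one negative square. For real $X$, call a root $z$ of $F=X$ *exceptional* if $\operatorname{Im}z>0$, or if $z>0$ and $F'(z)\ge0$.

**Lemma 3.** *For real $X$ there is at most one exceptional root. Every critical point with real value is real, and is Morse or cubic. If $y>0$, each real critical value has exactly one critical point.*

*Proof.* Put $\mathbf e(z)=\big(\sqrt{r_p}\,z/(z-p)\big)_{p\neq0}\in\ell^2$. This map is injective. For distinct nonzero roots $z,w$, subtracting the two instances of (3) gives
$$\sum_p \mathbf e_p(z)\mathbf e_p(w)=X-a.$$
For a real root, (3) gives $\|\mathbf e(z)\|^2=X-a-zF'(z)$.

Two distinct exceptional roots $z,z'$ would thus have $\|\mathbf e(z)\|^2,\|\mathbf e(z')\|^2\le X-a$ and $\langle\mathbf e(z),\mathbf e(z')\rangle=X-a$. This forces $\mathbf e(z)=\mathbf e(z')$, a contradiction.

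A multiple nonreal root, or a real root of multiplicity at least 4, would give two roots in the upper half-plane for some nearby real $X$. Finally, $\varphi'(q)$ has the sign of $-q$ on $\mathbb R$. So for $y>0$ every real critical point is positive, hence exceptional. ∎

For $X$ slightly above $A$, let $q_\pm(X)$ be the conjugate roots near $q_0$, with $\operatorname{Im}q_+>0$. For a noncritical value $X$, define a graph on $F^{-1}(X)$ whose edges are all the continuations of the pair $\{q_+,q_-\}$. Continuation preserves these graphs, and so does conjugation. By transitivity, every vertex lies on an edge and all components have the same size.

**Lemma 4.** *If $y>0$, the components are infinite.*

*Proof.* Put $\kappa=\sum a_jb_j$ and $\alpha=\arctan(\kappa/y)\in(0,\pi/2)$. In closed subsectors of the upper half-plane, $F(q)=(y-i\kappa)q+o(1)$. By Rouché's theorem, for large $R$ there is a holomorphic inverse branch $\psi(X)=X/(y-i\kappa)+o(1)$ on
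$$\mathcal S=\{|X|>R,\ -\alpha/2<\arg X<\pi/2\}.$$
Put $\psi^*(X)=\overline{\psi(\bar X)}$ for $|\arg X|<\alpha/2$.

Take a real noncritical $X_1>R$. By Lemma 3, all roots other than $\psi(X_1)$ and $\psi^*(X_1)$ are real. A neighbour of $\psi(X_1)$ is therefore either $\psi^*(X_1)$ or, by conjugation, also a neighbour of $\psi^*(X_1)$. So these two roots lie in one component.

Suppose the components have finite size $d$. Let $U$ be the connected component of $F^{-1}(\mathcal S)$ containing $\psi^*(X_1)$. By continuation inside $U$, every $q\in U$ with noncritical value lies in the graph component of $\psi(F(q))$. So $F|_U$ has degree at most $d$.

By Riemann–Hurwitz, a plane domain covering a Jordan domain properly with degree $d'$ has at most $2d'-2$ critical points. Exhausting $\mathcal S$ by Jordan domains and using Lemma 2(i), we see that $U$ contains at most $2d$ critical points. After enlarging $R$, the branch $\psi^*$ thus extends holomorphically to all of $\mathcal S$.

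For $0<\arg X<\pi/2$ this branch is never real, so it stays in the lower half-plane. The functions $\psi^*(rX)/r$ therefore form a normal family on that quadrant. As $r\to\infty$ they converge to $X/(y+i\kappa)$ for $0<\arg X<\alpha/2$, and hence on the whole quadrant. But this limit lies in the open upper half-plane when $\alpha<\arg X<\pi/2$. This is a contradiction. ∎

## 3. Continuation of the Borel transform

Write $\doteq$ for equality up to a nonzero constant factor. Given $R>A$, choose $T>q_0$ as in Lemma 2(i), and put
$$\mathbb D_R=\{|X|<R\},\qquad\Sigma_R=F(Z\cap Q_T)\cap\mathbb D_R.$$
This set is finite and contains $A$.

If a germ continues along all paths in $\mathbb D_R\setminus E$ with $E$ finite, then every singular value reached inside $\mathbb D_R$ lies in $E$. To see this, perturb a proper initial subpath so that it avoids $E$. Thus Theorem 1(a) implies that all singular values of $B$ lie in $\Sigma$.

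For $\beta\in\{-\frac12,0,\frac12,\dots\}$ put
$$B_\beta(X)=\sum_k\frac{s_k(X-A)^{k+\beta}}{\Gamma(k+\beta+1)},$$
so that $B_0=B$.

**Lemma 5.** *If Theorem 1(a) holds for one $B_\beta$, then it holds for all of them, and they have the same singular values other than $A$.*

*Proof.* We have $B_{\beta+1}'=B_\beta$ and
$$B_{\beta+1/2}(X)=\pi^{-1/2}\int_A^X(X-X')^{-1/2}B_\beta(X')\,dX'.$$
Let $E\ni A$ be finite. As $X$ moves in $\mathbb D_R\setminus E$, drag the arc of integration by an isotopy fixing a neighbourhood of $E$. This shows that continuability along all paths in $\mathbb D_R\setminus E$ does not depend on $\beta$.

A point $D\ne A$ fails to be a singular value exactly when this continuability holds with $E=\Sigma_R\setminus\{D\}$ for every $R$. ∎

### Proof of Theorem 1 for $y=0$

Use polar coordinates in (1) and substitute $X=F(i|\tau|)$. This gives
$$B_{m/2-1}(X)\doteq (q^{m-1}W/F')(q_+(X)). \tag{4}$$
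Over $\mathbb D_R$ the root $q_+$ stays in $Q_T$. So Lemma 5 gives (a).

The function $q^{m-1}W/F'$ has a pole at every $c\in Z\setminus\{0\}$. Join $q_+$ to $c$ by a path that otherwise avoids the poles and the countable set $F^{-1}(\Sigma)$. Its image under $F$ shows that $F(c)$ is a singular value of (4). Lemma 5 gives (b).

If $P=\emptyset$, then $\Sigma$ is locally finite by Lemma 2. The only real critical point is $0$, so $\Sigma\cap\mathbb R=\{A\}$ by Lemma 3. This gives (c). ∎

**For the rest of the proof of Theorem 1, assume $y>0$.**

### A period formula

Put $\mu=(m-1)/2$. As an identity of saddle-point expansions at $q_0$,
$$S(t)\doteq\sum_{l\ge0}\gamma_l\,t^{l-1/2}\int e^{-(F-A)/t}q^{\mu-l}W\,dq,\qquad\gamma_l=\frac{(\mu)_l(1-\mu)_l}{l!\,(-2y)^l}. \tag{5}$$

For $m=1$ this is (1). For $m\ge2$, write $\lambda=(\lambda_1,i\eta)$ with first axis $e$, and use $(q,\eta)$ as holomorphic coordinates near the saddle. The contour $q\in q_0+i\mathbb R$, $\eta\in\mathbb R^{m-1}$ is tangent to the contour of §2, so it gives the same expansion. Here $\lambda_1=(q^2+|\eta|^2)^{1/2}$.

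Pass to polar coordinates in $\eta$ and put $u=y(\lambda_1-q)$. The phase becomes $F(q)+u$, and the measure becomes a constant multiple of
$$qW(q)\big(u(u+2yq)\big)^{\mu-1}du\,dq.$$
Watson's lemma in $u$ gives (5).

For $g$ holomorphic at $q_0$, the Borel transform of $t^{l-1/2}\int e^{-(F-A)/t}g\,dq$ is
$$\frac1{\Gamma(l+\frac12)}\int_{q_-}^{q_+}(X-F)^{l-1/2}g\,dq.$$
One checks this on monomials in a Morse coordinate, using the beta integral. Summing over $l$, for $X$ near $A$,
$$B(X)\doteq\int_{q_-}^{q_+}{}_2F_1\Big(\mu,1-\mu;\tfrac12;\frac{F(q)-X}{2yq}\Big)\frac{q^\mu W(q)\,dq}{\sqrt{X-F(q)}}. \tag{6}$$
In particular, $\widehat S$ converges.

For odd $m$ the hypergeometric series terminates. For even $m$, Euler's transformation gives
$${}_2F_1(\mu,1-\mu;\tfrac12;\zeta)=(1-\zeta)^{-1/2}\,T_{m/2-1}(1-2\zeta),$$
where $T_k$ is the Chebyshev polynomial. In both cases
$$B(X)\doteq\frac12\oint_\Gamma\frac{KW\,dz}{\sqrt f}, \tag{7}$$
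with the following data.

- For odd $m$: $z=q$, $f=X-F(q)$, and $K$ is $q^\mu$ times the hypergeometric factor in (6).
- For even $m$: $z=q^2$, $f=(X-F(q))(X-F(-q))$, and $K=q^{m/2-1}T_{m/2-1}\big((X-\varphi)/(yq)\big)$.

The functions $f$ and $KW$ are polynomial in $X$ and meromorphic in $z$. Their poles lie in the set $\Pi$ of poles of $W$ in the $z$-plane. Moreover, $K\ne0$ when $F(q)=X$ and $q\ne0$.

Since $F(q)-F(-q)=2yq$, the zeros of $f$ correspond bijectively, with multiplicities, to the roots of $F=X$. The Jordan curve $\Gamma$ encloses the two zeros corresponding to $q_\pm$, no other zero, and no point of $\Pi$.

### Proof of Theorem 1(a)

Let $\Omega$ be the image of $Q_T$ in the $z$-plane. For $X\in\mathbb D_R\setminus\Sigma_R$, the zeros of $f$ in $\Omega$ are simple and avoid $\Pi$, and none crosses $\partial\Omega$. Along any path their motion extends to an isotopy of $\Omega$ fixing $\Pi$. Transporting $\Gamma$ by this isotopy continues (7). ∎

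The transported curve encloses exactly two zeros, which form an edge of the graph. Every edge arises in this way.

## 4. Every action is singular

Fix $D\in\Sigma\setminus\{A\}$. Choose a short segment $X=D+e^{i\vartheta}\varepsilon$, $\varepsilon>0$, avoiding the countable set $\Sigma$. Label the roots along it by $q_j(X)$, and call $q_j(D)$ the *centre* of $j$. Let $I\ne\emptyset$ be the set of labels whose centre lies in $Z$. Write $\equiv$ for equality modulo functions holomorphic at $D$.

Let $c\in Z$ be a centre, so $c\neq0$. Choose a local coordinate with $F=D+e^{i\vartheta}w^k$, and let $N\ge0$ be the order of the pole of $W$ at $c$. Then $(k,N)\ne(1,0)$. The form in (7), including the constant factor, equals
$$w^{-N}h(w,\varepsilon)(w^k-\varepsilon)^{-1/2}dw,$$
with $h$ holomorphic and $h(0,0)\ne0$.

A label $j$ centred at $c$ corresponds to $w=\zeta_j\varepsilon^{1/k}$, where $\zeta_j^k=1$. For small fixed $\delta$ put
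$$H_j=\zeta_j^{1-N}\int_{\varepsilon^{1/k}}^\delta\frac{h(\zeta_jr,\varepsilon)\,dr}{r^N\sqrt{r^k-\varepsilon}}. \tag{8}$$
Modulo holomorphic functions, this does not depend on $\delta$. We may assume $\operatorname{Re}(h/h(0,0))\ge\frac12$. Since $N+k/2\ge1$, it follows that $|H_j|\to\infty$ as $\varepsilon\to0$.

**Lemma 6.** *Each branch of $B$ obtained in §3 satisfies*
$$B\equiv\sum_{j\in I}u_jH_j$$
*on the segment, for a finitely supported integer vector $u$. The integer $u_j$ is odd exactly when $j$ belongs to the edge of that branch.*

*Proof.* Take small disjoint discs around the finitely many zeros of $f(\cdot,D)$ in $\Omega$, using $|w|\le\delta$ at the centres in $Z$. Fix a small $\varepsilon$. We may take $\Gamma$ to bound a thin neighbourhood of an arc, so that it encloses no centre in $Z$.

A disc whose centre is not in $Z$ contains one zero of $f$ and no pole. Push $\Gamma$ out to its boundary.

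A disc with centre in $Z$, punctured at the centre and at its $k$ zeros, retracts onto its boundary circle together with $k$ lassos. Each lasso runs radially from the circle to one zero, around it, and back. Deform $\Gamma$ accordingly.

The parts of $\Gamma$ outside the open discs contribute functions holomorphic at $D$. Each passage along lasso $j$ contributes $\pm2H_j$ to $\oint_\Gamma$. The signed number of these passages is the winding number of $\Gamma$ about the $j$-th zero, minus its winding number about the centre. This is $\pm1$ for the two enclosed zeros and $0$ for the others. ∎

### Proof of Theorem 1(b)

Suppose $D$ is not a singular value of $B$. Then $\sum u_jH_j\equiv0$ for every $u$ in the group $\mathcal L$ generated by the vectors of Lemma 6.

**Case 1: $I$ is finite.** By Lemma 4, each $j\in I$ is joined in the graph to a label outside $I$. Add the vectors of the edges along such a path. The sum is congruent modulo 2 to the $j$-th unit vector. These sums form a square matrix with odd determinant. Hence every $H_j\equiv0$, contradicting $|H_j|\to\infty$.

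If $I$ is infinite, Lemma 2(ii) shows that all but finitely many of its labels have $k=1$. Their centres are distinct points $p\in P$, and we index these labels by $p$.

**Case 2: $I$ is infinite and $m$ is even.** Every label lies on an edge, so $\mathcal L$ has infinite rank. It therefore contains a vector $u\ne0$ supported on labels with $k=1$.

For such a label, the boundary circle is homotopic to the lasso followed by a loop around $w=0$. Hence
$$H_p\equiv\pm\pi i\operatorname*{Res}_{z=p^2}\frac{KW}{\sqrt f}=\frac{\rho_p(X)}{\sqrt{(X-D)(X-D+2yp)}},$$
with $\rho_p$ rational. We have $\rho_p\ne0$, because $H_p$ is unbounded.

The combination of these algebraic functions with coefficients $u_p$ is holomorphic at $D$, and it changes sign around $D$. So it vanishes identically. But the other branch points $D-2yp$ are distinct, so the functions are linearly independent. This contradicts $u\neq0$.

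**Case 3: $I$ is infinite and $m$ is odd.** Now $\mu$ is an integer, and $\gamma_l=0$ for $l>\mu$. Substituting $X=F(q)$ in (5) gives
$$\partial_X^\mu B_{-1/2}\doteq \mathcal Q(q_+)-\mathcal Q(q_-),\qquad \mathcal Q=\sum_{l=0}^\mu\gamma_l\Big(\frac1{F'}\frac d{dq}\Big)^{\mu-l}\frac{q^{\mu-l}W}{F'}.$$
By Lemma 5, $\mathcal Q(q_j)\equiv \mathcal Q(q_{j'})$ for every edge $\{j,j'\}$, and hence for any two labels in one component.

At a label $p$ with $k=1$, write $W\sim w_p(q-p)^{-N}$, where $1\le N\le n$. Then $\mathcal Q(q_p(X))$ has a pole at $D$ with leading term
$$(-1)^\mu(N)_\mu\,p^\mu w_p\,F'(p)^{N-1}(X-D)^{-N-\mu}.$$
Since $|\sin|\le1$ on $\mathbb R$, we have $|w_p|\ge c|p|^n$. By Lemma 2(ii), the leading coefficient tends to infinity with $|p|$.

Take the component of one such label. It is infinite by Lemma 4. All its labels have the same nonzero principal part, so they all lie in $I$. Infinitely many $p$ thus have the same leading coefficient, a contradiction. ∎

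## 5. The real axis

### Proof of Theorem 1(c)

Local finiteness follows from Lemma 2(ii). By conjugation it suffices to continue along the upper side of $(A,\infty)$.

Just above the axis $q_\pm$ cannot be real, so $\operatorname{Im}q_+>0$. Consider the continuous boundary values $q_+(X)$ for $X\ge A$. Their real part never vanishes, because $\operatorname{Im}F(iv)=yv$ and $F(0)<A$. So it is positive. If $q_+(X)$ is real, then $F'(q_+(X))\ge0$, because nearby points of the upper half-plane are mapped into the upper half-plane. Thus $q_+(X)$ is always exceptional.

Let $D>A$ be a real critical value, with critical point $c$. Lemma 3 gives $q_+(D)=c$ and $k\in\{2,3\}$. By (8), $H_j\sim\zeta_jh(0,0)L_k$, where $L_2=\frac12\log(1/\varepsilon)$ and $L_3\doteq\varepsilon^{-1/6}$. By Lemma 6, the claim follows whenever $\sum u_j\zeta_j\ne0$.

If $k=3$, this sum vanishes only when the three $u_j$ are equal. That is impossible, since exactly one or two of them are odd. If $k=2$ and $q_-(D)\ne c$, the sum is odd.

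It remains to treat $k=2$ and $q_-(D)=c$. Let $D_1$ be the first critical value above $A$. On $(A,D_1)$ the roots $q_\pm$ are distinct and conjugate. They trace a Jordan curve $\Lambda$ in the right half-plane, with $F(\Lambda)=[A,D_1]$.

For $X$ just above the axis, $q_+$ and $q_-$ start on opposite sides of $\Lambda$, as a Morse coordinate at $q_0$ shows. They cannot cross $\Lambda$, since $F$ is real on it. Their common limit $c$ therefore lies on $\Lambda$, and $D=D_1$.

For $A<X<D_1$, formula (6) remains valid along the subarc of $\Lambda$ through $q_0$, because the hypergeometric argument has nonpositive real part there. As $X\to D_1$, the two ends of this arc approach $c$ from opposite sides along the smooth oriented curve $\Lambda$. The root $\sqrt{X-F}$ is positive along the arc. So the two ends contribute equal nonzero multiples of $\log(D_1-X)$. ∎

### Proof of Theorem 2

These endpoints are regular, since $F'\to-\infty$ as $q\uparrow\pi$. Here $P=(\pi/b_2)\mathbb Z\setminus\{0\}$. By Theorem 1(b), it suffices to study $F(P)$. Write $y=a\cot\alpha$ with $0<\alpha\le\pi/2$. Then
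$$F(p)=p(y+a\cot p)=\frac{ap\sin(p+\alpha)}{\sin\alpha\,\sin p}.$$

For irrational $\beta$ and any real $\beta'$, infinitely many $k>0$ satisfy $\operatorname{dist}(k\beta+\beta',\mathbb Z)<3/k$ [HW, Theorem 440]. Hence $F(k\pi/b_2)$ is bounded along an infinite set of $k$.

The equation $F(k\pi/b_2)=D$ has the form $P_1(k)e^{i\pi k/b_2}+P_2(k)e^{-i\pi k/b_2}=0$, with nonzero polynomials $P_1,P_2$. By the Skolem–Mahler–Lech theorem [L], such an equation has finitely many solutions when the ratio $e^{2\pi i/b_2}$ is not a root of unity. So the bounded set of values is infinite, and it accumulates.

For an open interval $U$, the set of $y$ for which $F(P)$ meets $U$ is $\bigcup_{p\in P}(U/p-a\cot p)$. This set is open. It is dense, because the values $\cot p$ with $p$ arbitrarily large are dense in $\mathbb R$. Intersect over all rational intervals $U$ and apply Baire's theorem. ∎

## 6. The nearest singularity

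We prove Theorem 3. In Steps 1–4 we divide $F$ by $a$, so that $F=Cq+q\cot q$. Put $D_1=F(z_1)$.

### Step 1: the critical points

We have $F'=C-(q-\sin q\cos q)/\sin^2q$. There is no negative critical point. On $(k\pi,(k+1)\pi)$, $k\ge1$, the function $F'$ increases from $-\infty$ to $C-\theta_k$ and then decreases to $-\infty$. The maximum is at the root $\theta_k$ of $\tan\theta_k=\theta_k$ in that interval [T, Lemma 3.2].

Write $C+i=\nu e^{i\alpha}$ with $0<\alpha\le\pi/2$. The quantity $C+\alpha$ increases with $C$. It equals $\pi/2$ at $C=0$ and $3\pi/2$ at $C=\theta$. At a critical point, $z=\sin z\,(C\sin z+\cos z)$. Therefore
$$2z=C-\nu\cos(2z+\alpha),\qquad F(z)=\nu^2\sin^2(z+\alpha). \tag{9}$$
In particular, all real critical values lie in $[0,\nu^2]$.

For $\operatorname{Im}z>0$, write $2z+\alpha=u+iv$ and put
$$\sigma=\frac v{\sinh v},\qquad r=\sqrt{\nu^2-\sigma^2}>C,\qquad\eta=\arcsin\frac\sigma\nu\in(0,\alpha).$$
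The first equation in (9) says that, for some sign $\epsilon$,
$$\nu\sin u=\sigma,\qquad\nu\cos u=-\epsilon r,\qquad2\operatorname{Re}z=C+\epsilon r\cosh v.$$
Thus $\epsilon$ is the sign of $\operatorname{Re}z$. With $\Theta(v)=r\cosh v+\eta$, these conditions become
$$\Theta(v)=(2k+1)\pi-(C+\alpha)\quad(\epsilon=+),\qquad\Theta(v)=2k\pi+(C+\alpha)\quad(\epsilon=-), \tag{10}$$
with $k\in\mathbb Z$. We have $\Theta(0)=C+\alpha$ and
$$\Theta'=r\sinh v-\sigma'(v\coth v-1)/r>0.$$
So only $k\ge1$ occurs, and $v$ increases with $k$.

Let $v_\pm$ be the solutions with $k=1$. The solution $v_-$ always exists. The solution $v_+$ exists exactly when $C<\theta$. It then gives $z_1$, and $v_+\le v_-$.

By (9), the critical value is $d_\epsilon(v)$, where
$$2d_\epsilon(v)=\nu^2+M\cosh v+i(Cv-\epsilon r\sinh v),\qquad M=\epsilon Cr+\sigma. \tag{11}$$

### Step 2: the distance from $A$ increases with $v$

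Put $\Delta=\nu^2-2A\in[-\nu^2,\nu^2]$. From (11),
$$4|d_\epsilon(v)-A|^2-\Delta^2=2\Delta M\cosh v+M^2+\nu^4\sinh^2v. \tag{12}$$
Since $v\cosh v-\sinh v\le\frac12v^2\sinh v$, we have $|M'|\le2|\sigma'|<\sinh v$. Also $|M|\le\nu^2$. So both functions $\nu^2\cosh v\pm M$ are positive and strictly increasing.

The right side of (12) is affine in $\Delta$, and equals $(\nu^2\cosh v\pm M)^2-\nu^4$ at $\Delta=\pm\nu^2$. Hence $|d_\epsilon(v)-A|$ is strictly increasing in $v$.

For $C<\theta$, this shows that $z_1$ and $\bar z_1$ give the strictly nearest values among the critical points other than $q_0$ in the right half-plane.

The same holds for $C\ge\theta$. In that case
$$A<C\pi+1<D_1\le F(\theta)=C\theta+1.$$
A second critical point in $(\pi,2\pi)$ has a larger value. At a real critical point $z>2\pi$ we have $z\cot z=C\sin z\cos z+\cos^2z\ge-C/2$. So $F(z)>C(2\pi-\frac12)>C\theta+1$. Finally,
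$$|d_+(v)-A|>d_+(0)-A=\nu^2-A\ge D_1-A.$$

### Step 3: the left half-plane gives farther values

For $C=0$, $F$ is even and the left half-plane gives no new values. For $C>0$, put $D_-=d_-(v_-)$. By Step 2 it suffices to prove
$$|D_1-A|<|D_--A|. \tag{13}$$

*Suppose $0<C\le2$.* The function $(1-q\cot q)/q^2$ increases on $(0,\pi)$, by (3). So $q\cot q\ge1-4q^2/\pi^2$ on $[0,\pi/2]$. Hence $A\ge F(\pi C/4)\ge1+C^2/2$, and $\Delta\le-1$. By (12),
$$|d_+(v)-A|^2-|d_-(v)-A|^2=Cr(\Delta\cosh v+\sigma)<0.$$
Since $v_+\le v_-$, Step 2 gives (13).

*Suppose $C\ge2$.* Equation (10) gives $\cosh v_-<1+(2\pi+\alpha)/C<4.4$. Hence $v_\pm\coth v_\pm<5/2$. At a nonreal critical point, (11) gives
$$\operatorname{Re}F(z)=C\operatorname{Re}z+\tfrac12(1+v\coth v).$$
By (10), $\operatorname{Re}z<-\pi$ at $v_-$, and $\operatorname{Re}z<(3\pi-\alpha)/2$ at $v_+$. Therefore
$$\operatorname{Re}D_-<-\pi C+\tfrac74<0<\operatorname{Re}D_1<\tfrac12(3\pi-\alpha)C+\tfrac74.$$
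The last bound also holds for $C\ge\theta$, since then $D_1\le C\theta+1$ and $\theta\le3\pi/2-\alpha$.

Now $(\pi+\alpha)C\ge2\pi+2\arctan\frac12>7$. So
$$\operatorname{Re}D_1+\operatorname{Re}D_-<\pi C=2F(\pi/2)\le2A.$$
It follows that $|\operatorname{Re}D_1-A|<|\operatorname{Re}D_--A|$. Also $|\operatorname{Im}D_1|\le|\operatorname{Im}D_-|$: either $D_1$ is real, or this follows from (11) and $v_+\le v_-$. This proves (13).

By Theorem 1, $\widehat S$ is thus holomorphic for $|\xi|<|\omega|$, and only $\omega$ and $\bar\omega$ can be singular on the boundary.

### Step 4: $\omega$ is singular on the initial sheet

For $C\ge\theta$ this is Theorem 1(c). Its proof shows that both $q_\pm$ tend to $z_1$.

Let $C<\theta$. Then $\operatorname{Im}D_1<0$ by (11), and $F''(z_1)=2(C\cot z_1-1)\ne0$. The segment from $D_1$ to $A$ has no critical value in its interior, and it has two lifts starting at $z_1$. Before their endpoints, these lifts meet neither the real axis nor the positive imaginary axis, because $\operatorname{Im}F\ge0$ there.

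They cannot meet the line $\operatorname{Re}q=2\pi$ either. Put $L(X)=C\operatorname{Re}X-\operatorname{Im}X$. For $w>0$,
$$L(F(2\pi+iw))=2\pi C^2+Cw(\coth w-1)+2\pi\coth w>2\pi\nu^2.$$
On the other hand, $L(A)\le\pi C^2+C<2\pi\nu^2$. By (11) and $r\sinh v<2\operatorname{Re}z_1-C$,
$$L(D_1)<\nu^2\operatorname{Re}z_1+\tfrac12Cv_+(\coth v_+-1)<\tfrac32\pi\nu^2+\tfrac12C<2\pi\nu^2.$$
So $L<2\pi\nu^2$ on the whole segment.

All roots of $F=A$ are real. For $C>0$ this follows from Lemma 3. For $C=0$, a nonreal root would have $\|\mathbf e(z)\|=0$ in the proof of that lemma. The roots in $[0,2\pi]$ are $q_0$ and one simple root in $(\pi,2\pi)$. At most one lift ends at the simple root, so the other ends at $q_0$.

Hence $q_+\to z_1$ along the segment, while $q_-$ stays in the lower half-plane. For $C>0$, the only critical point over $D_1$ is $z_1$. Exactly one of the two integers $u_j$ in Lemma 6 is odd, so $B$ has a logarithmic singularity, as in §5. For $C=0$, the right side of (4) is unbounded at $D_1$, so the radius of convergence is $|\omega|$. Since the $s_k$ are real, both $\omega$ and $\bar\omega$ are singular.

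### Step 5: large order

Let $m=1$, with $F$ again unnormalized. By (1),
$$G(\xi):=\sum_k\frac{s_k\xi^k}{\Gamma(k+\frac12)}=i\sqrt\xi\,\Big(\frac W{F'}(q_-)-\frac W{F'}(q_+)\Big).$$
On $|\xi|=|\omega|$ this function is singular only at $\omega$ and $\bar\omega$, where it has convergent Puiseux expansions.

For $C\ne\theta$, fix $\sqrt{F''(z_1)}$ by
$$q_+(A+\xi)-z_1\sim\frac{i\sqrt{2(\omega-\xi)}}{\sqrt{F''(z_1)}}\qquad(\xi\to\omega\text{ radially}), \tag{14}$$
with the principal root in the numerator. For $C>\theta$ this is the positive root.

The $q_+$ term of $G$ is then asymptotic to $\frac12\chi(1-\xi/\omega)^{-1/2}$. The $q_-$ term contributes the same amount if $C>\theta$, and also if $C=0$, where $q_-=-q_+$. It is regular at $\omega$ if $0<C<\theta$. For $C<\theta$, the point $\bar\omega$ contributes the conjugate term. Darboux's method gives the first formula of Theorem 3.

For $C=\theta$ we have $F-D_1\sim-\gamma(q-\theta)^3$, and
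$$q_\pm-\theta\sim e^{\pm2\pi i/3}\big((\omega-\xi)/\gamma\big)^{1/3}.$$
Hence
$$G(\xi)=-\frac{W(\theta)}{\sqrt3\,\gamma^{1/3}\omega^{1/6}}(1-\xi/\omega)^{-2/3}\big(1+O(|\omega-\xi|^{1/3})\big).$$
Darboux's method gives the second formula. ∎
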